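\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Df}{Df}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\kbar}{\overline{k}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Mordell--Weil ranks from divisors on a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zingali Meira bounded from above and below the rank over $k(T)$ of an
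elliptic curve $y^2=A(x)T^2+B(x)T+C(x)$, where $k$ is a number field. We
give a short proof of these bounds, based on the fact that a divisor of
degree zero on a conic is principal. The same method also gives the exact
rank.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ and polynomials $a_0,\dots,a_3\in k[T]$ of degree at
most $2$. This paper concerns the curve $\cE$ over $k(T)$ with equation
\begin{equation}\label{eq:cubic}
  y^2=f(x,T):=a_3(T)x^3+a_2(T)x^2+a_1(T)x+a_0(T).
\end{equation}
We require $f$ to be a separable cubic in $x$, so that $\cE$ is an elliptic
curve. We also exclude the constant curves $f=(T-c)^2h(x)$, where $c=\infty$
is allowed and stands for $f=h(x)$. Write $r_k$ for the rank of $\cE(k(T))$
and $r$ for that of $\cE(\kbar(T))$.

Collecting powers of $T$ turns Equation \ref{eq:cubic} into
\begin{equation}\label{eq:conic}
  y^2=A(x)T^2+B(x)T+C(x),
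\end{equation}
which defines a conic over $k(x)$ with discriminant $\Delta:=B^2-4AC$. At a
root $\theta$ of $\Delta$ the right-hand side is a square in $\kbar[T]$, so
$\cE$ has a $\kbar(T)$-point with $x=\theta$. The problem is to read off
$r_k$ from these roots.

\begin{dfn}[{\cite[Definitions 5.4 and 5.11]{ZM}}]\label{def:delta}
Let $\delta_k$ be the number of $\Gal(\kbar/k)$-orbits of roots $\theta$ of
$\Delta$ such that
\begin{itemize}
  \item[i)] $A(\theta)$ is a nonzero square in $k(\theta)$, or
  \item[ii)] $A(\theta)=0$ and $C(\theta)$ is a nonzero square in
  $k(\theta)$.
\end{itemize}
Put $\delta:=\delta_{\kbar}$. The \emph{defect} of $\cE$ is
$\Df(\cE):=\delta-r$.
\end{dfn}

In \cite{ZM}, $\delta$ is introduced as the number of fibers of type $A_n$ in
a conic bundle. Lemma \ref{lem:dictionary} checks that this is the same
number.

\subsection{Our contribution}

We give a new proof of the main theorem of Zingali Meira
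\cite[Theorem 5.16]{ZM}.

\begin{mainthm}
The rank of $\cE(k(T))$ satisfies $\delta_k\geq r_k\geq\delta_k-\Df(\cE)$.
\end{mainthm}

The elliptic curve and the conic have the same function field. A point $P$ of
$\cE$ with nonconstant $x$-coordinate is therefore also a closed point of the
conic. Since the conic has genus $0$, it carries a function with a double
zero at $P$ and no other zero or pole outside $T=\infty$. Read on $\cE$, the
divisor of this function expresses $2P$ in terms of points with constant
$x$-coordinate. Both inequalities follow by counting those points.

This argument takes place on two curves and works directly over $k$. It uses
no N\'eron--Severi group, Shioda--Tate formula or classification of singular
fibers, nor even the finite generation of $\cE(k(T))$. A surface appears only
in Lemma \ref{lem:dictionary}, to compare the two descriptions of $\delta$.

As a complement, we determine $\delta_k-r_k$ for every $\cE$. It is the count
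of Definition \ref{def:delta} with the roles of $x$ and $T$ exchanged (see
Theorem \ref{thm:exact}).

\subsection{Organization of the paper}

Section \ref{sec:survey} describes earlier work and what we take from it.
Section \ref{sec:prelim} recalls three textbook facts about curves and checks
that the conic is smooth. Section \ref{sec:proof} proves Theorem
\ref{thm:main}. Section \ref{sec:exact}, which that proof does not use,
contains the exact formula and two examples.

\section{Survey of related results}\label{sec:survey}

One approach to $r_k$ is analytic. Rosen and Silverman \cite{RS} proved
Nagao's conjecture for rational elliptic surfaces, which expresses the rank
as an average of Frobenius traces. With it, Arms, Lozano-Robledo and Miller
\cite{ALM} constructed curves of the form \ref{eq:cubic} of rank $6$ over
$\QQ(T)$. Battistoni, Bettin and Delaunay \cite[Theorem 1]{BBD} combined it
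with Chebotarev's theorem to compute the rank whenever $k=\QQ$ and $a_3=1$.
Sadek \cite{Sad} used the same approach to study bounds for the rank. Chen,
Im, Miller and Pradhan \cite{CIMP} treat certain hyperelliptic families of
degree at most $2$ in $T$, by this method and by the Shioda--Tate formula.

The approach of \cite{ZM} is geometric, and it is the only earlier proof of
Theorem \ref{thm:main} known to us. It starts from Costa's classification
\cite{Cos} of the fibers of a conic bundle on a rational elliptic surface.
Contracting to a standard conic bundle yields a basis of the N\'eron--Severi
group and a formula for the canonical class in that basis. Together with an
Euler number count and the Shioda--Tate formula, these show that the points
with constant $x$-coordinate generate a subgroup of finite index in
$\cE(\kbar(T))$ \cite[Corollary 5.10]{ZM}. The bounds are then obtained by
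passing to Galois invariants.

We keep from \cite{ZM} the points $\Sigma_i$ defined below and the plan of
showing that they span. What we replace is the proof that they do. Our
Proposition \ref{prop:span} is a function field form of a classical
principle: up to finite index, the divisor classes on a conic bundle are
generated by one multisection and the components of fibers (compare
\cite[Section 3]{KM} for minimal conic bundles). Studying a Mordell--Weil
group by describing one surface in two ways is also an established idea; see
for instance \cite{Ulm} and \cite{BGL}.

\section{Preliminaries}\label{sec:prelim}

From now on $k$ may be any field of characteristic $0$. In particular, every
statement also applies with $\kbar$ in place of $k$. The rank of an abelian
group $M$ is $\dim_\QQ(M\otimes\QQ)$.

\subsection{Divisors on curves}

Let $Z$ be a smooth, projective, geometrically irreducible curve over a field
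$K$ of characteristic $0$. A \emph{place} of $Z$ is a normalized discrete
valuation of $K(Z)$ that is trivial on $K$. Equivalently, it is a Galois
orbit in $Z(\overline K)$, and its degree is the size of that orbit. The
group $\Div(Z)$ is free on the places. We write $\dv_Z(g)$ for the divisor of
$g\in K(Z)^\times$.

\begin{prop}\label{prop:facts}
The following hold.
\begin{itemize}
\item[i)] If $Z$ has genus $0$, every divisor of degree $0$ is principal.
\item[ii)] Let $Z$ be an elliptic curve with origin $O$, and let
$s\colon\Div(Z)\to Z(K)$ be the homomorphism sending a place to the sum of
its geometric points. A divisor $D$ of degree $0$ is principal if and only if
$s(D)=O$.
\item[iii)] Let $Z$ be given by $y^2=h(u)$, with $h\in K[u]$ squarefree and
nonconstant, and let $p\in K[u]$ be irreducible with root $\theta$. If
$h(\theta)$ is a nonzero square in $K(\theta)$, there are two places above
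$p$. They are exchanged by $y\mapsto-y$, and each has one geometric point
above each root of $p$. Otherwise there is only one place above $p$.
\end{itemize}
\end{prop}

\begin{proof}
Item (i) follows from the Riemann--Roch theorem \cite[Section 1.5]{Sti},
which makes such a divisor linearly equivalent to an effective divisor of
degree $0$. No rational point on $Z$ is needed. For (ii), see
\cite[Corollary III.3.5 and Remark III.3.5.1]{Sil}. In (iii) the affine curve
is smooth, so the places above $p$ correspond to the orbits of
$\Gal(\overline K/K(\theta))$ on the set $\{\pm\sqrt{h(\theta)}\}$.
\end{proof}

\subsection{The conic}

\begin{lemma}\label{lem:smooth}
The polynomial $\Delta$ is not zero.
\end{lemma}

\begin{proof}
Suppose $\Delta=0$. If $A=0$, then $B=0$ and $f=C(x)$, which was excluded.
Otherwise $f=A\cdot(T-q_1/q_2)^2$ with $q_1,q_2\in k[x]$ coprime. By Gauss's
lemma, $(q_2T-q_1)^2$ divides $f$ in $k[x,T]$. As $f$ is separable in $x$,
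both $q_1$ and $q_2$ are constant. Then $f=(T-c)^2A(x)$, which was excluded
too.
\end{proof}

Hence $\delta_k$ is finite, and the projective closure of Equation
\ref{eq:conic} is a smooth conic $\cC$ over $k(x)$. The curves $\cE/k(T)$ and
$\cC/k(x)$ have the same function field
\[
  L=k(x,T)(y),\qquad y^2=f.
\]
Let $\iota$ be the involution of $L$ that fixes $k(x,T)$ and sends $y$ to
$-y$. On $\cE$ it is negation, so $s(\iota D)=-s(D)$ for all $D\in\Div(\cE)$.

\section{The rank of $\cE$ via the conic}\label{sec:proof}

\subsection{Constant places}

\begin{dfn}
A place of $\cE$ is \emph{constant} if it is nontrivial on $k(x)$. A place of
$\cC$ is \emph{constant} if it is nontrivial on $k(T)$.
\end{dfn}

Thus a constant place of $\cE$ is either $O$ or lies above an irreducible
polynomial of $k[x]$. Directly from the definition, \emph{the curves $\cE$
and $\cC$ have the same nonconstant places}: they are the normalized discrete
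valuations of $L$ that are trivial on both $k(x)$ and $k(T)$.

Let $p_1,\dots,p_{\delta_k}\in k[x]$ be the minimal polynomials of the orbits
counted in Definition \ref{def:delta}.

\begin{lemma}\label{lem:constant}
Above each $p_i$ there are two places $v_i$ and $\iota v_i$ of $\cE$. Every
other constant place of $\cE$ is fixed by $\iota$.
\end{lemma}

\begin{proof}
The place $O$ is fixed. Let $p\in k[x]$ be irreducible with root $\theta$. It
stays irreducible over $k(T)$. By Proposition \ref{prop:facts}(iii), there
are two places above $p$ if $f(\theta,T)$ is a nonzero square in
$k(\theta)(T)$, and one otherwise. The first case means that
\[
  A(\theta)T^2+B(\theta)T+C(\theta)=(\alpha T+\beta)^2
\]
for some $\alpha,\beta\in k(\theta)$, not both zero. This is equivalent to
$\Delta(\theta)=0$ together with condition (i) of Definition \ref{def:delta}
(when $\alpha\neq0$) or condition (ii) (when $\alpha=0$).
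\end{proof}

The place $v_i$ consists of one point
$P_\theta=(\theta,\alpha_\theta T+\beta_\theta)\in\cE(\kbar(T))$ for each
root $\theta$ of $p_i$. Put
\begin{equation}\label{eq:sigma}
  \Sigma_i:=s(v_i)=\sum_{p_i(\theta)=0}P_\theta\ \in\ \cE(k(T)).
\end{equation}

\subsection{Bounds on the rank}

\begin{prop}\label{prop:span}
The subgroup $M_k$ generated by $\Sigma_1,\dots,\Sigma_{\delta_k}$ contains
$4\,\cE(k(T))$. In particular, these points span $\cE(k(T))\otimes\QQ$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:constant}, a constant place $v$ of $\cE$ satisfies either
$s(v)=\pm\Sigma_i$ for some $i$, or $s(v)=-s(v)$. Hence $2s(D)\in M_k$ for
every divisor $D$ supported on constant places.

Let $P\in\cE(k(T))$ and let $w$ be the corresponding place. If $w$ is
constant, then $2P\in M_k$. Otherwise $w$ is also a place of $\cC$; let $d$
be its degree on $\cC$. The polar divisor $H$ of $T$ on $\cC$ has degree
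$[L:k(x,T)]=2$ and is supported on constant places. By Proposition
\ref{prop:facts}(i), there is $g\in L^\times$ with
\[
  \dv_\cC(g)=2w-dH.
\]
So $w(g)=2$, and $v(g)=0$ at every other nonconstant place $v$. The two
curves have the same nonconstant places, and therefore
\[
  \dv_\cE(g)=2w+D
\]
with $D$ supported on constant places of $\cE$. Proposition
\ref{prop:facts}(ii) gives $2P=-s(D)$, so $4P\in M_k$.
\end{proof}

\begin{thm}\label{thm:main}
The rank of $\cE(k(T))$ satisfies $\delta_k\geq r_k\geq\delta_k-\Df(\cE)$.
\end{thm}

\begin{proof}
Proposition \ref{prop:span} gives $r_k\leq\delta_k$.

Applied over $\kbar$, the same proposition shows that
$V:=\cE(\kbar(T))\otimes\QQ$ is spanned by $\delta$ points $P_\theta$, one
above each root $\theta$ counted by $\delta$. Their signs are at our
disposal, so we may assume that they include the points in Equation
\ref{eq:sigma}. The quotient of $V$ by its subspace $\cE(k(T))\otimes\QQ$ has
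dimension $r-r_k$. In this quotient, the $\delta$ generators satisfy the
$\delta_k$ relations
\[
  \sum_{p_i(\theta)=0}P_\theta=0,\qquad i=1,\dots,\delta_k.
\]
These relations are independent, because they involve disjoint nonempty sets
of generators. Hence $r-r_k\leq\delta-\delta_k$, that is,
$r_k\geq\delta_k-\Df(\cE)$.
\end{proof}

\subsection{The geometric description of $\delta$}

We now check that our $\delta$ is the one in \cite{ZM}. The setting there is
the Kodaira--N\'eron model $\pi\colon X\to\PP^1$ of $\cE$, a rational
elliptic surface, with the conic bundle $\varphi\colon X\to\PP^1$ given by
$x$. We work over $\kbar$. A fiber of $\varphi$ has \emph{type $A_n$}, for
$n\geq2$, if it is a reduced chain of $n$ smooth rational curves whose two
ends are $(-1)$-curves and whose other members are $(-2)$-curves.

\begin{lemma}\label{lem:dictionary}
Exactly $\delta$ fibers of $\varphi$ have type $A_n$ for some $n\geq2$.
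\end{lemma}

\begin{proof}
A section of $\pi$ lies in $\varphi^{-1}(\theta)$ exactly when the
corresponding point of $\cE(\kbar(T))$ has $x=\theta$. By Lemma
\ref{lem:constant} over $\kbar$, the number of fibers of $\varphi$ that
contain two sections of $\pi$ is $\delta$. We show that these are the fibers
of type $A_n$.

The canonical class of $X$ is $-F$, where $F$ is a fiber of $\pi$
\cite[Proposition 5.28]{SS}. Each component $\Gamma$ of a fiber $G$ of
$\varphi$ is a smooth rational curve, so $\Gamma^2=F\cdot\Gamma-2$ by
adjunction. In particular, the two ends of a fiber of type $A_n$ are
sections.

Conversely, suppose $G$ contains two sections. Since $F\cdot G=2$, they are
$(-1)$-curves of multiplicity $1$, and all other components are
$(-2)$-curves. A component $\Gamma$ of multiplicity $1$ satisfies
$(G-\Gamma)\cdot\Gamma=-\Gamma^2$. So each of the two sections meets exactly
one other component; it meets it once, and that component has multiplicity
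$1$. Likewise, each $(-2)$-curve reached in this way meets exactly one
further component, again once and of multiplicity $1$. This traces a reduced
chain from one section to the other, and the chain is all of $G$ because $G$
is connected.
\end{proof}

\section{Computation of the rank}\label{sec:exact}

\subsection{An exact formula}

By the proof of Lemma \ref{lem:constant}, $\delta_k$ counts the orbits of
values of $x$ at which $f$ becomes a nonzero square. We now make the same
count for $T$, with the conventions $f(x,\infty):=A(x)$ and $k(\infty):=k$.

\begin{dfn}
Let $\nu_k$ be the number of $\Gal(\kbar/k)$-orbits of points
$\tau\in\PP^1(\kbar)$ such that $f(x,\tau)$ is a nonzero square in
$k(\tau)[x]$.
\end{dfn}

A square cannot have degree $3$, so every such $\tau$ is a zero of the
nonzero binary quadratic form $S^2a_3(T/S)$. Thus $\nu_k\leq2$, and at most
two values of $\tau$ need to be tested.

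\begin{thm}\label{thm:exact}
We have $r_k=\delta_k-\nu_k$. In particular, $\Df(\cE)=\nu_{\kbar}$.
\end{thm}

\begin{proof}
For $Z\in\{\cE,\cC\}$, let $\Lambda_Z$ be the group of divisors $D$ on $Z$
that are supported on constant places and satisfy $\iota D=-D$. Such divisors
have degree $0$. Let $\Lambda_Z^0\subset\Lambda_Z$ be the subgroup of
principal ones.

By Lemma \ref{lem:constant}, the divisors $v_i-\iota v_i$ form a basis of
$\Lambda_\cE$. Their images under $s$ are the points $2\Sigma_i$, which
generate a group of rank $r_k$ by Proposition \ref{prop:span}. By Proposition
\ref{prop:facts}(ii), $\Lambda_\cE^0$ is the kernel of $s$ on $\Lambda_\cE$,
so $\rank\Lambda_\cE^0=\delta_k-r_k$.

On $\cC$, Proposition \ref{prop:facts}(iii) shows that $\iota$ exchanges
exactly $\nu_k$ pairs of constant places and fixes the others. To treat
$T=\infty$, apply it at $S=0$ to the model $(Sy)^2=CS^2+BS+A$, where $S=1/T$.
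Since $\Lambda_\cC^0=\Lambda_\cC$ by Proposition \ref{prop:facts}(i), we get
$\rank\Lambda_\cC^0=\nu_k$.

To see that the two ranks agree, consider the group
\[
  U:=\{g\in L^\times :\ g\,\iota(g)=1,\ \ v(g)=0
  \text{ for all nonconstant places } v\},
\]
which is the same for both curves. For either curve $Z$, we have a
homomorphism $\dv_Z\colon U\to\Lambda_Z^0$. An element of its kernel lies in
the base field of $Z$, so it is fixed by $\iota$ and equals $\pm1$. Its image
contains $2\Lambda_Z^0$: if $D=\dv_Z(h)\in\Lambda_Z^0$, then $h/\iota(h)$
lies in $U$ and has divisor $2D$. Therefore
$\rank\Lambda_\cE^0=\rank U=\rank\Lambda_\cC^0$, which proves the formula.
Over $\kbar$, it reads $\Df(\cE)=\nu_{\kbar}$.
\end{proof}

\subsection{Examples}

\begin{example}
Suppose $a_3$ is constant. Then only $\tau=\infty$ can contribute to $\nu_k$,
so
\[
  r_k=\begin{cases}
    \delta_k-1 & \text{if $A$ is a nonzero square in $k[x]$,}\\
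    \delta_k   & \text{otherwise.}
  \end{cases}
\]
For $k=\QQ$ and $a_3=1$, this correction term already appears in
\cite[Theorem 1]{BBD}. For constant $A$, we recover
\cite[Propositions 6.5 and 6.7]{ZM}.
\end{example}

\begin{example}
Let $\cE$ be an elliptic curve of the form
\[
  y^2=Tx^3+(T^2+aT+1)x^2+(2bT^2+cT+2d)x+b^2T^2+eT+d^2,
\]
with $a,b,c,d,e\in k$. This is the family of defect $2$ in
\cite[Example 6.9]{ZM}, for which Theorem \ref{thm:main} gives
$\delta_k\geq r_k\geq\delta_k-2$. Here $f(x,0)=(x+d)^2$ and
$f(x,\infty)=(x+b)^2$. Hence $\nu_k=2$ and $r_k=\delta_k-2$.
\end{example}

\begin{thebibliography}{CIMP26}

\bibitem[ALM07]{ALM}
S.~Arms, \'A.~Lozano-Robledo and S.~J.~Miller, \emph{Constructing
one-parameter families of elliptic curves with moderate rank}, J. Number
Theory \textbf{123} (2007), 388--402.

\bibitem[BBD21]{BBD}
F.~Battistoni, S.~Bettin and C.~Delaunay, \emph{Ranks of elliptic curves over
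$\QQ(T)$ of small degree in $T$}, arXiv:2109.00738.

\bibitem[BGL23]{BGL}
F.~Baril Boudreau, J.~Gillibert and A.~Levin, \emph{Arithmetic rank bounds
for abelian varieties over function fields}, arXiv:2310.01549.

\bibitem[CIMP26]{CIMP}
L.~Chen, J.~Im, S.~J.~Miller and D.~Pradhan, \emph{On the existence of
hyperelliptic curves over $\QQ(T)$ with certain Jacobian ranks},
arXiv:2608.13623.

\bibitem[Cos22]{Cos}
R.~D.~Costa, \emph{Classification of conic bundles on a rational elliptic
surface in any characteristic}, arXiv:2206.03549.

\bibitem[KM17]{KM}
J.~Koll\'ar and M.~Mella, \emph{Quadratic families of elliptic curves and
unirationality of degree 1 conic bundles}, Amer. J. Math. \textbf{139}
(2017), 915--936; arXiv:1412.3673.

\bibitem[RS98]{RS}
M.~Rosen and J.~H.~Silverman, \emph{On the rank of an elliptic surface},
Invent. Math. \textbf{133} (1998), 43--67.

\bibitem[Sad22]{Sad}
M.~Sadek, \emph{Rational points on quadratic elliptic surfaces},
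arXiv:2207.00114.

\bibitem[Sil09]{Sil}
J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate
Texts in Mathematics 106, Springer, 2009.

\bibitem[SS19]{SS}
M.~Sch\"utt and T.~Shioda, \emph{Mordell--Weil Lattices}, Springer, 2019.

\bibitem[Sti09]{Sti}
H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate
Texts in Mathematics 254, Springer, 2009.

\bibitem[Ulm10]{Ulm}
D.~Ulmer, \emph{On Mordell--Weil groups of Jacobians over function fields},
arXiv:1002.3310.

\bibitem[ZM24]{ZM}
F.~Zingali Meira, \emph{Conic bundles and Mordell--Weil ranks of elliptic
surfaces}, arXiv:2410.12066.

\end{thebibliography}

\end{document}
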